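\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{setup}[theo]{Set-up}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\LMod}[1]{{}_{#1}\mathbf{Mod}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\BBB}{\mathfrak{B}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Ext}{Ext}
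\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cell}{cell}

\title{A short proof of homotopy invariance for net representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Anastopoulos and Benini showed that the representations of a net
of algebras in a suitable monoidal model category form a model category,
and that weakly equivalent nets have Quillen equivalent representation
categories when cofibrant modules are flat. We deduce both results from one
factorization lemma, which combines the small object argument with a formula
for free representations. The proof uses no transfer theorem, no path
objects and no prior homotopy theory of modules. The assumption that all
objects are fibrant is not needed.
\end{abstract}

\tableofcontents

\section{Introduction and summary}\label{sec:intro}

Since the work of Haag and Kastler \cite{HK64}, a quantum field theory is
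commonly described by a net, which assigns an algebra of observables to each
spacetime region, together with representations of this net. In gauge theory
the algebras are differential graded and matter only up to
quasi-isomorphism \cite{BSW19}. It is then necessary to know that replacing
a net by a weakly equivalent one leaves its representation theory unchanged.

This is the content of the main result of Anastopoulos and Benini
\cite[Cor.~2.18, Props.~2.21 and 2.22]{AB22}. For nets over any small
category $\CC$, with values in a suitable closed symmetric monoidal model
category $\MM$, it says that
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item the representations of a net $\AAA$ form a cofibrantly generated model
category $\Rep(\AAA)$ with object-wise weak equivalences and fibrations;
\item $\Rep(\AAA)$ is an $\MM$-model category;
\item each morphism of nets $\Phi$ induces a Quillen adjunction compatible
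with the action of $\MM$;
\item this is a Quillen equivalence if $\Phi$ is a weak equivalence and
cofibrant modules over monoids in $\MM$ are flat.
\end{enumerate}

The proof in \cite{AB22} builds model structures twice, by different methods,
and then compares them. The one on $\Rep(\AAA)$ comes from a transfer theorem
and Quillen's path object argument \cite[Secs.~2.5 and 2.6]{BM03}, for which
all objects of $\MM$ are taken to be fibrant. Those on modules over the
individual algebras $\AAA(c)$, and their invariance, come from
\cite[Ths.~4.1 and 4.3]{SS00}. The two are linked by constructing a right
Quillen adjoint to evaluation at $c$.

Two other routes can be assembled from the literature. One may regard a
representation as a section of the diagram of model categories
$c\mapsto\LMod{\AAA(c)}$, see \cite{GS14} for direct and inverse $\CC$ and
\cite{Bar10,Har19} for the combinatorial case. This again starts from the two
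theorems of \cite{SS00} and places a second existence theorem on top of them.
Alternatively, one may convert the net into an $\MM$-enriched category, as in
\cite[Rem.~3.4]{GS14}, and invoke the model structure on enriched functors
\cite{SS03,Dug06,GM20}. This gives (1) and (2) without fibrancy assumptions.
To reach (4) from the stated hypothesis, one then identifies enriched Kan
extension with object-wise extension of scalars and compares cofibrant
enriched functors with cofibrant $\AAA(c)$-modules.

We give a direct proof in which these intermediate theories do not appear.
It rests on the formula
\[
(F_dX)_c\;\cong\coprod_{\CC(d,c)}\AAA(c)\otimes X
\]
for the representation freely generated by $X\in\MM$ at $d\in\CC$. The only
algebra on the right is $\AAA(c)$. Hence, seen from $c$, attaching a cell
anywhere in the net amounts to attaching free $\AAA(c)$-cells. For acyclic
cells the monoid axiom applies and yields (1). For arbitrary cells the
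flatness hypothesis applies and yields (4). Items (2) and (3) are checked on
right adjoints, where they are statements about $\MM$. Beyond formal
properties of adjunctions and model categories, the only result we import is
the small object argument. In particular, the two results on modules from
\cite{SS00} are not assumed: they are the case where $\CC$ is a point.

The techniques are classical, and what we offer is a shorter way through
them. The uses of the monoid axiom and of flatness are those of Schwede and
Shipley \cite{SS00} for a single monoid. Evaluating cell complexes object by
object is the standard method for diagram categories
\cite[Sec.~11.6]{Hir03}, and testing a Quillen equivalence object by object
occurs in \cite[Lem.~4.2]{GS14} as well as in \cite{AB22}.

The paper is organized as follows. Section~\ref{sec:Rep} contains the whole
proof: (1) is Proposition~\ref{propo:model}, (2) is
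Proposition~\ref{propo:enriched}, and (3) and (4) are Theorem~\ref{th:main}.
Our hypotheses are compared with those of \cite{AB22} in
Remark~\ref{rem:setup}. Remark~\ref{rem:generators} recovers the generating
sets given there, which need a small correction when $\MM$ is not pointed.
Section~\ref{sec:examples}, which is not needed for the proof, shows that the
flatness hypothesis holds for cochain complexes and cannot be dropped in
general. Appendix~\ref{app:soa} states the small object argument and the
related terminology.


\section{Model categories of net representations}\label{sec:Rep}

We begin with the categorical constructions that enter the statements. We
then establish the factorization lemma and read off from it first the model
structure and then its invariance under weak equivalences of nets.

\subsection{Nets, representations and adjunctions}

Fix a small category $\CC$ and a complete and cocomplete closed symmetric
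monoidal category $\MM$ with internal hom $[-,-]$. We equip $\Fun(\CC,\MM)$
with the object-wise tensor product.

\begin{defi}
A \emph{net of algebras} is a monoid $\AAA$ in $\Fun(\CC,\MM)$, that is, a
functor from $\CC$ to monoids in $\MM$. Its category of
\emph{representations} $\Rep(\AAA)$ is the category of left $\AAA$-modules in
$\Fun(\CC,\MM)$.
\end{defi}

Since $\AAA\otimes(-)$ preserves colimits, the forgetful functor
$\Rep(\AAA)\to\Fun(\CC,\MM)$ creates colimits as well as limits. Thus
$\Rep(\AAA)$ is complete and cocomplete and, for each $c\in\CC$, both the
evaluation functor $\LLL\mapsto\LLL_c$ and the forgetful functor in
\begin{equation}\label{eq:eval}
\Rep(\AAA)\longrightarrow\LMod{\AAA(c)}\longrightarrow\MM
\end{equation}
preserve limits and colimits.

\paragraph{Free representations}
For $d\in\CC$ and $X\in\MM$, put
$F_dX\coloneqq\AAA\otimes\coprod_{\CC(d,-)}X$. The universal property of a
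free module and the Yoneda lemma give natural bijections
\begin{equation}\label{eq:free-adj}
\Rep(\AAA)(F_dX,\LLL)\cong
\Fun(\CC,\MM)\Big(\coprod_{\CC(d,-)}X,\LLL\Big)\cong\MM(X,\LLL_d).
\end{equation}
As $\otimes$ distributes over coproducts, there is an isomorphism of left
$\AAA(c)$-modules, natural in $X$,
\begin{equation}\label{eq:free}
(F_dX)_c\cong\coprod_{\CC(d,c)}\AAA(c)\otimes X.
\end{equation}

\paragraph{Tensoring, powering and enriched hom}
For $\LLL,\NNN\in\Rep(\AAA)$ and $V\in\MM$, define representations by
$(\LLL\otimes V)_c\coloneqq\LLL_c\otimes V$ and
$(\NNN^V)_c\coloneqq[V,\NNN_c]$, with $\AAA(c)$ acting through $\LLL_c$ and
$\NNN_c$. Let $[\LLL,\NNN]_\AAA\in\MM$ be the equalizer of the pair
\[
\int_{c}[\LLL_c,\NNN_c]\;\rightrightarrows\;
\prod_{c}[\AAA(c)\otimes\LLL_c,\NNN_c]
\]
induced by the actions on $\LLL$ and on $\NNN$. A morphism
$\LLL\otimes V\to\NNN$, a morphism $\LLL\to\NNN^V$ and a morphism
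$V\to[\LLL,\NNN]_\AAA$ each amount to a family of $\AAA(c)$-linear morphisms
$\LLL_c\otimes V\to\NNN_c$ natural in $c$. So these functors form a
two-variable adjunction. The associator and unitor of $\MM$ make the
tensoring an action of $\MM$ on $\Rep(\AAA)$.

\paragraph{Change of net}
A morphism of nets $\Phi:\AAA\to\BBB$ is a morphism of monoids in
$\Fun(\CC,\MM)$. Restriction of scalars
$\Res_\Phi:\Rep(\BBB)\to\Rep(\AAA)$ therefore has the left adjoint
$\Ext_\Phi\coloneqq\BBB\otimes_\AAA(-)$. The coequalizer defining this
relative tensor product is computed object-wise, so the unit
$\eta:\LLL\to\Res_\Phi\Ext_\Phi\LLL$ has components
\begin{equation}\label{eq:unit}
\eta_c:\ \LLL_c\cong\AAA(c)\otimes_{\AAA(c)}\LLL_c
\xrightarrow{\ \Phi_c\otimes_{\AAA(c)}\LLL_c\ }
\BBB(c)\otimes_{\AAA(c)}\LLL_c.
\end{equation}
Since $(-)\otimes V$ preserves coequalizers, the associator of $\MM$ descends
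to a natural isomorphism
\begin{equation}\label{eq:Ext-tensor}
(\Ext_\Phi\LLL)\otimes V\cong\Ext_\Phi(\LLL\otimes V),
\end{equation}
and the pentagon and triangle identities descend with it. Thus $\Ext_\Phi$
respects the actions of $\MM$. Taking right adjoints gives
$\Res_\Phi(\NNN^V)\cong(\Res_\Phi\NNN)^V$ and
$[\Ext_\Phi\LLL,\NNN]_\BBB\cong[\LLL,\Res_\Phi\NNN]_\AAA$.

\subsection{Factorization and the model structure}

For a set $K$ of morphisms, $\cell(K)$ denotes the class of transfinite
compositions of pushouts of coproducts of morphisms in $K$. For $K$ in $\MM$
and $V\in\MM$, we write $V\otimes K\coloneqq\{\id_V\otimes k: k\in K\}$.

\begin{setup}\label{setup}
From now on $\MM$ is a closed symmetric monoidal model category with sets $I$
of generating cofibrations and $J$ of generating acyclic cofibrations, such
that for every $V\in\MM$:
\begin{itemize}[itemsep=0pt]
\item[(S)] for $K\in\{I,J\}$, the domains of $K$ are small relative to
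$\cell(V\otimes K)$;
\item[(M)] every morphism in $\cell(V\otimes J)$ is a weak equivalence.
\end{itemize}
\end{setup}

\begin{rem}\label{rem:setup}
Both conditions hold in the setting of \cite[Set-up~2.15]{AB22}. The monoid
axiom assumed there says that transfinite compositions of pushouts of
morphisms $V\otimes j$, with $j$ an acyclic cofibration, are weak
equivalences. It implies (M), because a coproduct of morphisms in
$V\otimes J$ has the form $V\otimes j$. Condition (S) holds whenever the
generators have small domains. This is part of the definition of cofibrant
generation in \cite[Sec.~2.5]{BM03}, on which the transfer theorem
\cite[Th.~2.13]{AB22} depends. (The results on modules used in \cite{AB22}
even assume that all objects are small, see Set-up~A.7 there.) Of the
remaining assumptions of \cite{AB22}, we use neither the fibrancy of all
objects nor the interval object, and the cofibrancy of the unit enters only
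in the unit axiom of an $\MM$-model category.
\end{rem}

\begin{defi}\label{def:classes}
A morphism $f$ in $\Rep(\AAA)$ is a \emph{weak equivalence} or a
\emph{fibration} if every $f_c$ is one in $\MM$. It is a \emph{cofibration}
if it has the left lifting property against all acyclic fibrations. A
morphism of nets $\Phi$ is a \emph{weak equivalence} if every $\Phi_c$ is one
in $\MM$.
\end{defi}

We verify the model category axioms in two steps.

\paragraph{Step 1}
Let $K\in\{I,J\}$ and set $K_\AAA\coloneqq\{F_dk: d\in\CC,\ k\in K\}$. By
\eqref{eq:free-adj}, a morphism $p$ has the right lifting property against
$K_\AAA$ if and only if every $p_d$ has it against $K$. For $K=I$ this means
that $p$ is an acyclic fibration, and for $K=J$ that $p$ is a fibration.

The functors \eqref{eq:eval} preserve coproducts, pushouts and transfinite
compositions, and by \eqref{eq:free} the component $(F_dk)_c$ is a coproduct
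of copies of $\AAA(c)\otimes k$. Therefore
\begin{equation}\label{eq:cells}
i\in\cell(K_\AAA)\quad\Longrightarrow\quad
i_c\in\cell(\AAA(c)\otimes K)\ \text{ for all }c\in\CC,
\end{equation}
both in $\LMod{\AAA(c)}$ and in $\MM$. In particular, evaluation at $d$ takes
a transfinite sequence with steps in $\cell(K_\AAA)$ to one with steps in
$\cell(\AAA(d)\otimes K)$, and it preserves the colimit. By
\eqref{eq:free-adj} and (S), the domains of $K_\AAA$ are thus small relative
to $\cell(K_\AAA)$. The small object argument (Theorem~\ref{th:soa}) now
gives the following.

\begin{lem}[Factorization]\label{lem:factor}
Let $K\in\{I,J\}$. Every morphism in $\Rep(\AAA)$ factors as $p\,i$, where
$i\in\cell(K_\AAA)$ and $p$ is an acyclic fibration if $K=I$ and a fibration
if $K=J$. Each component $i_c$ lies in $\cell(\AAA(c)\otimes K)$, both in
$\LMod{\AAA(c)}$ and in $\MM$.
\end{lem}

\paragraph{Step 2}
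The two-out-of-three property, the closure of the three classes under
retracts and the lifting of cofibrations against acyclic fibrations are
immediate from Definition~\ref{def:classes}. For $K=I$,
Lemma~\ref{lem:factor} factors any morphism into a cofibration and an acyclic
fibration. For $K=J$, the factor $i$ lifts against all fibrations, so it is a
cofibration, and it is a weak equivalence by (M) and the last sentence of the
lemma. This is the other factorization.

It remains to lift an acyclic cofibration $f$ against fibrations. Factor
$f=p\,i$ with $K=J$. By two-out-of-three $p$ is an acyclic fibration, so
there is a morphism $s$ with $sf=i$ and $ps=\id$. This exhibits $f$ as a
retract of $i$, which lifts against all fibrations. We have proved the
following.

\begin{propo}[Model structure]\label{propo:model}
In Set-up~\ref{setup}, Definition~\ref{def:classes} makes $\Rep(\AAA)$ a
cofibrantly generated model category, with generating cofibrations $I_\AAA$
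and generating acyclic cofibrations $J_\AAA$.
\end{propo}

When $\CC$ is a point, a net is a monoid $A$ and this is the usual model
structure on $\LMod{A}$, with generating cofibrations $A\otimes I$.

\medskip

We turn to the action of $\MM$. Let $f$ be a cofibration and
$p:\NNN\to\NNN'$ a fibration in $\Rep(\AAA)$, and let $\xi:V\to W$ be a
cofibration in $\MM$. By adjunction, the pushout-product $f\pp\xi$ lifts
against $p$ if and only if $f$ lifts against
\[
q:\NNN^W\longrightarrow\NNN^V\times_{(\NNN')^V}(\NNN')^W.
\]
The component $q_c$ is the morphism
$[W,\NNN_c]\to[V,\NNN_c]\times_{[V,\NNN'_c]}[W,\NNN'_c]$. By the adjoint form
of the pushout-product axiom of $\MM$, it is a fibration, acyclic if $\xi$ or
$p$ is. So the lifts exist as soon as one of $f$, $\xi$, $p$ is acyclic.
Hence $f\pp\xi$ is a cofibration, acyclic if $f$ or $\xi$ is. The only
further axiom of an $\MM$-model category \cite[Def.~4.2.18]{Hov99} concerns a
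cofibrant replacement of the unit and is automatic when the unit is
cofibrant. This establishes the next statement.

\begin{propo}[$\MM$-model structure]\label{propo:enriched}
In Set-up~\ref{setup}, the tensoring
$\Rep(\AAA)\times\MM\to\Rep(\AAA)$ is a Quillen bifunctor. If the unit of
$\MM$ is cofibrant, $\Rep(\AAA)$ is therefore an $\MM$-model category.
\end{propo}

\subsection{Invariance under change of net}

Let $\Phi:\AAA\to\BBB$ be a morphism of nets. Restriction leaves underlying
morphisms unchanged, so it preserves fibrations and it preserves and reflects
weak equivalences. In particular $\Ext_\Phi\dashv\Res_\Phi$ is a Quillen
adjunction.

Call a left module $L$ over a monoid $A$ \emph{flat} if $(-)\otimes_AL$ takes
weak equivalences of right $A$-modules to weak equivalences in $\MM$. Suppose
that $\Phi$ is a weak equivalence and that cofibrant left $\AAA(c)$-modules
are flat for all $c$. Let $\LLL\in\Rep(\AAA)$ be cofibrant, and use
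Lemma~\ref{lem:factor} with $K=I$ to factor the morphism from the initial
object as
\[
\varnothing\xrightarrow{\ i\ }\LLL'\xrightarrow{\ p\ }\LLL.
\]
Since $i_c\in\cell(\AAA(c)\otimes I)$, the $\AAA(c)$-module $\LLL'_c$ is
cofibrant. The acyclic fibration $p$ has a section, so $\LLL_c$ is a retract
of $\LLL'_c$. It is therefore cofibrant, hence flat. Now $\Phi_c$ is a weak
equivalence of right $\AAA(c)$-modules, so \eqref{eq:unit} shows that
$\eta:\LLL\to\Res_\Phi\Ext_\Phi\LLL$ is a weak equivalence. Consequently, a
morphism $g:\Ext_\Phi\LLL\to\NNN$ is a weak equivalence if and only if its
adjunct $\Res_\Phi(g)\,\eta$ is one. This is the defining property of a
Quillen equivalence, and the proof of the main result is complete.

\begin{theo}[Homotopy invariance]\label{th:main}
Let $\CC$ be a small category, $\MM$ as in Set-up~\ref{setup} and
$\Phi:\AAA\to\BBB$ a morphism of nets. Then
\[
\Ext_\Phi:\Rep(\AAA)\rightleftarrows\Rep(\BBB):\Res_\Phi
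\]
is a Quillen adjunction. By \eqref{eq:Ext-tensor} it respects tensoring,
powering and enriched hom, so that $\Ext_\Phi$ is an $\MM$-Quillen functor
when the unit of $\MM$ is cofibrant. If $\Phi$ is a weak equivalence and
cofibrant left $\AAA(c)$-modules are flat for all $c\in\CC$, the adjunction
is a Quillen equivalence.
\end{theo}

\begin{rem}\label{rem:generators}
In place of $K_\AAA$, \cite[Cor.~2.18]{AB22} lists as generators the
coproducts $\coprod_dF_dk_d$, for all families $(k_d)_{d\in\CC}$ in $K$.
These lie in $\cell(K_\AAA)$, and their domains are small relative to this
class, being coproducts of such objects. So they generate provided that every
lifting problem of some $k\in K$ against one component $p_d$ extends to a
family of lifting problems against all components of $p$. If $\MM$ is
pointed, as in the applications in \cite{AB22}, one extends by zero
morphisms. For general $\MM$ one first adds $\id_\varnothing$ to $K$ and uses
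it at the other objects.

Some such proviso is needed. Take the cartesian category of sets, with
bijections as weak equivalences, all maps as fibrations and cofibrations, and
$I=\{\varnothing\to\ast,\ \ast\sqcup\ast\to\ast\}$. For the unit net on the
discrete category with two objects, the morphism
$(\varnothing\to\ast,\id_\varnothing)$ is not a weak equivalence. Yet it has
the right lifting property against $I\times I$, since there are no lifting
problems to solve.
\end{rem}


\section{The flatness hypothesis in two examples}\label{sec:examples}

We first recall the standard reason why Theorem~\ref{th:main} applies to
every weak equivalence of nets of differential graded algebras over a field.
We then show that flatness does not follow from the other hypotheses, see
\cite{Hov98} for an earlier example in which invariance fails.

\begin{ex}
Let $\MM$ be the category of cochain complexes over a field $\bbK$. Its
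cofibrations are the injections, and all objects are small and cofibrant, so
Set-up~\ref{setup} holds. A cofibrant left $A$-module is a retract of the
union of a continuous chain $0=L_0\subseteq L_1\subseteq\cdots$ whose steps
split as graded $A$-modules and have quotients of the form
$A\otimes V_\beta$. Each right $A$-module $N$ therefore gives natural exact
sequences
\[
0\longrightarrow N\otimes_AL_\beta\longrightarrow N\otimes_AL_{\beta+1}
\longrightarrow N\otimes V_\beta\longrightarrow0.
\]
The functor $(-)\otimes V_\beta$ preserves quasi-isomorphisms. By the five
lemma and the exactness of filtered colimits, all $L_\beta$ and their union
are flat, and flatness passes to retracts.
\end{ex}

\begin{ex}
Let $\MM$ be the category of $\mathbb{Z}$-graded vector spaces, and let
$\bbK_n$ be a line in degree $n$. Take as weak equivalences the maps that are
bijective in degrees $\geq0$, as cofibrations those that are bijective in
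degrees $<0$, and as fibrations all maps. In each degree this is a trivial
model structure. It is generated by
$I=\{0\to\bbK_n,\ \bbK_n\to0: n\geq0\}$ and $J=\varnothing$. Acyclic
cofibrations are isomorphisms, and every cofibration is the direct sum of an
isomorphism and a map between non-negatively graded spaces. The monoid and
pushout-product axioms follow. All objects are small and fibrant, and the
unit is cofibrant and serves as an interval, so even
\cite[Set-up~2.15]{AB22} holds.

With $x$ of degree $-1$, the inclusion $\Phi:\bbK\to\bbK[x]$ is a weak
equivalence of monoids. The adjunction unit $\bbK_1\to\bbK[x]\otimes\bbK_1$
at the cofibrant module $\bbK_1$ is not surjective in degree $0$. As all
modules are fibrant, $\Ext_\Phi\dashv\Res_\Phi$ is not a Quillen equivalence.
\end{ex}


\appendix

\section{Cell complexes and the small object argument}\label{app:soa}

We follow \cite[Sec.~2.1]{Hov99}. Let $\EE$ be a cocomplete category. An
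object $X$ is \emph{small relative to} a class of morphisms $D$ if there is a
cardinal $\kappa$ such that $\EE(X,-)$ preserves the colimit of every
continuous $\lambda$-sequence with steps in $D$, for every $\kappa$-filtered
ordinal $\lambda$. It is \emph{small} if this holds for the class of all
morphisms. The left lifting property against a given morphism is stable under
coproducts, pushouts, transfinite compositions and retracts. In particular it
passes from a set $K$ to $\cell(K)$.

\begin{theo}[Quillen, see {\cite[Th.~2.1.14]{Hov99}}]\label{th:soa}
Let $K$ be a set of morphisms in $\EE$ whose domains are small relative to
$\cell(K)$. Then every morphism of $\EE$ factors functorially as $p\,i$,
where $i\in\cell(K)$ and $p$ has the right lifting property against $K$.
\end{theo}


\begin{thebibliography}{BSW19}
\small

\bibitem[AB22]{AB22}
A.~Anastopoulos and M.~Benini,
\emph{Homotopy theory of net representations},
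arXiv:2201.06464. Numbering refers to the version dated July 2022.

\bibitem[Bar10]{Bar10}
C.~Barwick,
\emph{On left and right model categories and left and right Bousfield
localizations}, Homology Homotopy Appl.\ \textbf{12} (2010), 245--320.

\bibitem[BSW19]{BSW19}
M.~Benini, A.~Schenkel and L.~Woike,
\emph{Homotopy theory of algebraic quantum field theories},
Lett.\ Math.\ Phys.\ \textbf{109} (2019), 1487--1532.

\bibitem[BM03]{BM03}
C.~Berger and I.~Moerdijk,
\emph{Axiomatic homotopy theory for operads},
Comment.\ Math.\ Helv.\ \textbf{78} (2003), 805--831.

\bibitem[Dug06]{Dug06}
D.~Dugger,
\emph{Spectral enrichments of model categories},
Homology Homotopy Appl.\ \textbf{8} (2006), 1--30.

\bibitem[GS14]{GS14}
J.~P.~C.~Greenlees and B.~Shipley,
\emph{Homotopy theory of modules over diagrams of rings},
Proc.\ Amer.\ Math.\ Soc.\ Ser.~B \textbf{1} (2014), 89--104,
arXiv:1309.6997.

\bibitem[GM20]{GM20}
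B.~Guillou and J.~P.~May,
\emph{Enriched model categories and presheaf categories},
New York J.\ Math.\ \textbf{26} (2020), 37--91.

\bibitem[HK64]{HK64}
R.~Haag and D.~Kastler,
\emph{An algebraic approach to quantum field theory},
J.\ Math.\ Phys.\ \textbf{5} (1964), 848--861.

\bibitem[Har19]{Har19}
Y.~Harpaz, \emph{Lax limits of model categories}, arXiv:1902.04867.

\bibitem[Hir03]{Hir03}
P.~S.~Hirschhorn,
\emph{Model categories and their localizations},
Math.\ Surveys Monogr.\ \textbf{99}, Amer.\ Math.\ Soc., 2003.

\bibitem[Hov98]{Hov98}
M.~Hovey, \emph{Monoidal model categories}, arXiv:math/9803002.

\bibitem[Hov99]{Hov99}
M.~Hovey, \emph{Model categories},
Math.\ Surveys Monogr.\ \textbf{63}, Amer.\ Math.\ Soc., 1999.

\bibitem[SS00]{SS00}
S.~Schwede and B.~Shipley,
\emph{Algebras and modules in monoidal model categories},
Proc.\ London Math.\ Soc.\ \textbf{80} (2000), 491--511.

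\bibitem[SS03]{SS03}
S.~Schwede and B.~Shipley,
\emph{Equivalences of monoidal model categories},
Algebr.\ Geom.\ Topol.\ \textbf{3} (2003), 287--334.

\end{thebibliography}

\end{document}
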